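# The Degrees of Freedom Region of the Three-User MIMO Broadcast Channel with Delayed and Imperfect Current CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the MIMO broadcast channel (BC) in which the transmitter knows all past channel states and has an imperfect estimate of the current one, with a separate quality exponent for each user. Yi, Yang, Gesbert and Kobayashi found the degrees of freedom (DoF) region for two users. We go beyond two users, assuming at least as many transmit antennas as receive antennas in total. For three users with equal numbers of antennas, we determine the DoF region for all quality exponents. For a common exponent, we determine it for three users with arbitrary numbers of antennas, and for any number of users with equal numbers of antennas. The three-user scheme uses a block-Markov code for interference terms that add up to zero. In all these cases a genie-aided outer bound is tight, as it is for two users. We also prove that this bound can fail when both the antenna numbers and the exponents are unequal.

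## I. Introduction

Maddah-Ali and Tse [2] showed that outdated channel state information at the transmitter (CSIT) increases the DoF of the BC. In a time-correlated channel, the transmitter can also predict the current channel of user $k$, with an error variance $P^{-\alpha_k}$ at power $P$. The two-user problem with single-antenna receivers was solved in [3]–[5]. Yi, Yang, Gesbert and Kobayashi [1] solved it for all antenna numbers and all $(\alpha_1,\alpha_2)$, using block-Markov encoding and interference quantization.

Less is known for more users. For single-antenna receivers, outer bounds were given in [7] for a common exponent and in [8] for unequal exponents. Inner bounds appear in [7], [9]. De Kerret, Gesbert, Zhang and Elia [10] found the *sum* DoF for a common exponent. For three users with $\alpha_k\in\{0,1\}$, schemes were given in [11], and the region under *linear* coding was found in [12]. Multi-antenna receivers without current CSIT were studied in [6], [13]. To our knowledge, the three-user region with general exponents has remained open.

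Unequal exponents create a specific difficulty. The power levels suggested by the outer bound place the private signals of several users in the same slot. A receiver then overhears the sum of two signals. Neither of the other users knows this sum, so it cannot serve as a common message. We record such terms in three lists that add up to zero, and encode the lists by a map that preserves this relation.

The results are as follows.

- We find the DoF region of the three-user BC with equal numbers of receive antennas, for every $(\alpha_1,\alpha_2,\alpha_3)$ and without restriction to linear codes.
- For a common exponent, we find the whole region for $K$ users with equal antenna numbers, and for three users with arbitrary antenna numbers.
- We give a genie-aided outer bound for all parameters, and disprove the natural conjecture that it is always tight when the transmitter has enough antennas.

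Several ingredients come from earlier work. The architecture follows [1], and the common messages follow [2]. The decoding argument is of the type used for quantize-map-forward and noisy network coding [14], [15]; see [16] for related coding with delayed CSIT. Demands that add up to zero also occur in linear computation broadcast [17]. Lemma 3 is a single-letter relative of the aligned image sets bound [18], and its proof adapts Kaufman's energy method [19].

Sections II and III give the model and the results. Section IV gives an example, Section V the schemes, and Section VI the converse.

**Notation.** We write $[K]=\{1,\dots,K\}$ and $(x)^+=\max\{x,0\}$. Rounding to Gaussian integers is $\lfloor\cdot\rceil$. Braces are omitted in subscripts. For three users, $(i,j,k)$ is an ordering of $(1,2,3)$. The constants in $C$ and $O(\cdot)$ depend neither on $P$ nor on the block length $n$.

## II. System Model

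### A. $K$-User MIMO Broadcast Channel

The transmitter has $M$ antennas and Receiver $k$ has $N_k$ antennas. Let $N_\Sigma=\sum_kN_k$. The outputs are
$$y_k(t)=H_k(t)x(t)+z_k(t),\qquad \mathbb E\|x(t)\|^2\le P,$$
with independent white noises $z_k(t)\sim\mathcal{CN}(0,\mathrm I)$. The messages $W_k$ are independent and uniform.

### B. Assumptions and Definitions

**Assumption 1 (delayed and imperfect current CSIT).** The channel is
$$H_k(t)=\hat H_k(t)+P^{-\alpha_k/2}E_k(t),\qquad \alpha_k\in[0,1].$$
The process $\Omega(t)=(\hat H(t),E(t))$ is stationary, ergodic, and independent of the messages and noises. The entries of $\hat H(t)$ are independent, and those of $\hat H_k(t)$ are $\mathcal{CN}(0,1-P^{-\alpha_k})$. The entries of $E(t)$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of $(\Omega^{t-1},\hat H(t))$. The input $x(t)$ depends on the messages, $\Omega^{t-1}$ and $\hat H(t)$. The receivers know $\Omega^n$ when decoding.

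**Definition 1.** The DoF region $\mathcal D$ is the set of tuples $d_k=\lim_{P\to\infty}R_k(P)/\log P$, where $(R_k(P))_k$ is achievable with vanishing error probability.

For $B\subseteq[K]$, put
$$F_B(a)=\sum_{j\in B}N_j(a-\alpha_j)^+ .$$

## III. Main Results

**Theorem 1.** *Let $K=3$, $N_1=N_2=N_3=N$ and $M\ge3N$. For all $\alpha_1,\alpha_2,\alpha_3$, the region $\mathcal D$ consists of the points $N\cdot(d_1,d_2,d_3)$ with $d\ge0$ such that, for every ordering $(i,j,k)$,*
$$d_i\le1,\tag{1a}$$
$$d_i+\tfrac12d_j\le1+\tfrac12\alpha_i,\tag{1b}$$
$$d_i+\tfrac12d_j+\tfrac14d_k\le1+\tfrac12\alpha_i+\tfrac14\min\{\alpha_i,\alpha_j\},\tag{1c}$$
$$d_i+\tfrac12d_j+\tfrac13d_k\le1+\tfrac23\alpha_i+\tfrac16\alpha_j.\tag{1d}$$

Achievability is proved in Section V-B and the converse in Section VI-B.

**Remark 1.** For $N=1$, the bounds (1a), (1b) and (1d) follow from [8]. For $\alpha_k\in\{0,1\}$, (1) is the linear region of [12]. Let $\bar\alpha$ be the average exponent. If $11\max_k\alpha_k\le2+9\bar\alpha$, then the point $d_k=\alpha_k+\frac6{11}(1-\bar\alpha)$ satisfies (1) and meets all six bounds (1d). The sum DoF is then $N(18+15\bar\alpha)/11$.

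**Theorem 2.** *Let $\alpha_k=\alpha$ for all $k$ and $M\ge N_\Sigma$. Suppose that $K=3$, or that $K$ is arbitrary and all $N_k$ are equal. Then $\mathcal D$ consists of the points $d\ge0$ such that, for every permutation $\pi$ of $[K]$,*
$$\sum_{m=1}^K\frac{(d_{\pi(m)}-\alpha N_{\pi(m)})^+}{N_{\pi(1)}+\dots+N_{\pi(m)}}\le1-\alpha.\tag{2}$$

Achievability is proved in Sections V-B and V-C and the converse in Section VI-B. Both converses come from the following region.

**Definition 2.** Let $\mathcal O$ be the set of $d\ge0$ for which there are numbers $a_B\ge0$, $B\subseteq[K]$, with $a_\emptyset=1$ and
$$d_k+F_{B\cup k}(a_{B\cup k})\le F_B(a_B)+N_ka_B\qquad\text{for all }B\text{ and }k\notin B.\tag{3}$$

**Theorem 3.** *(a) For all parameters, $\mathcal D\subseteq\mathcal O$.*

*(b) Let $K=3$, $N_3>N_1+N_2$ and $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\alpha,0)$. If $\alpha<1$ is close enough to $1$, then $\mathcal D\ne\mathcal O$ for every $M$.*

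The proof is in Section VI.

**Remark 2.** For $K=2$ and $M\ge N_1+N_2$, the set $\mathcal O$ is the region of [1, Theorem 1]. For three users and $M\ge N_\Sigma$, the equality $\mathcal D=\mathcal O$ thus survives unequal exponents alone and unequal antenna numbers alone, but not both together.

## IV. Achievability: A Toy Example

This section is motivation only. Take single-antenna receivers and ignore noise.

Suppose Receiver 3 overhears the sum of a signal for user 1 and a signal for user 2. Users 1 and 2 each want their own term as an extra equation, and user 3 wants the sum in order to cancel it. Up to sign, the users want three symbols that add up to zero. Broadcasting two of them takes two slots. With delayed CSIT, $3/2$ slots suffice.

Take four such triples, $a+b+c=0$ in $\mathbb C^4$. Send $x=Aa+Bb$ in one slot, with generic matrices $A,B$. Receiver 1 hears
$$y_1=h_1Aa+h_1Bb=h_1(A-B)a-h_1Bc .$$
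The symbol $h_1Bb$ gives an equation to each of users 1 and 2. Likewise $h_1Bc$ serves users 1 and 3. The three receivers produce six such symbols, and each user obtains four independent equations from them. The scheme of [2] delivers these six symbols in five slots. The total is six slots for four triples.

The general scheme performs this conversion on a range of power levels. For $\alpha=(\frac14,0,0)$, it sends the private streams with power $P^{1/4}$ and the zero-sum streams with power $P^{3/8}$. Each stream for a pair of users has power $P$ in one fifth of the slots and $P^{3/8}$ otherwise. This achieves $(\frac34,\frac12,\frac12)$.

## V. Achievability: The General Formulation

We use exactly $N_\Sigma$ transmit antennas. All terminals share randomness, which can be fixed afterwards in the usual way. Power levels are drawn from a finite distribution, independently from slot to slot.

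### A. Coding Framework

**Block-Markov encoding.** The transmitter keeps several *lists*. A list is an integer vector and belongs to one or more receivers. The message $W_k$ is a list of Receiver $k$ that never changes. The other lists start empty, and entries are appended to them after each slot.

A *stream* generated from a list $L$ is
$$s=(AL+b)\bmod1\in[0,1)^{2N_\Sigma},$$
read as a vector in $\mathbb C^{N_\Sigma}$. The entries of $A$ and $b$ are uniform on $[0,1)$ and are drawn afresh in each slot. The $N_m$ coordinates indexed by Receiver $m$ form *block $m$* of the stream.

**Spatial precoding.** Put $J_k=\hat H_k$ if $\alpha_k>0$. If $\alpha_k=0$, let $J_k$ be a fresh standard Gaussian matrix. Stack the $J_k$ into a square matrix $J$.

A stream intended for a set $S$ at level $a\in[0,1]$ is precoded as $\gamma J^{-1}\Lambda s$. The diagonal matrix $\Lambda$ multiplies block $m$ by $P^{\lambda_m/2}$, where the *block level* is
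$$\lambda_m=a\quad(m\in S),\qquad \lambda_m=(a-\alpha_m)^+\quad(m\notin S).$$
Here $\gamma=c/\max\{1,\|J^{-1}\|\}$, with a constant $c$ small enough for the power constraint.

Let $\tau=2+\|E\|+\|J\|$. A signal *has level $\lambda$* if its norm is at most $C\tau P^{\lambda/2}$. The precoded stream has level $\lambda_m$ at Receiver $m$. If $H$ is replaced by $J$, Receiver $m$ sees only block $m$, with gain $\gamma P^{\lambda_m/2}$.

**Interference quantization.** Let $\bar y_k=\lfloor H_kx\rceil$. Receiver $k$ subtracts from $\bar y_k$ the contribution of the streams intended for it, all of which come from its own lists. The result $\hat\eta_k$ estimates its interference. Each scheme specifies the level of $\hat\eta_k$.

An entry *at resolution $\lambda$* is $\lfloor P^{-\lambda/2}\xi\rceil$, where $\xi$ is a signal that the transmitter computes after the slot. Every owner of the list must be able to form an estimate $\hat\xi$ from its own lists and its own $\hat\eta$. The entry must differ from $\lfloor P^{-\lambda/2}\hat\xi\rceil$ by a vector of norm at most $C\tau$. This holds whenever $\xi-\hat\xi$ has level $\lambda$.

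These differences are the *corrections*. They are sent after slot $n$, together with enough information to recover $\bar y_k$. Appendix A shows that this costs no DoF.

**Decoding.** For each candidate message, Receiver $k$ rebuilds its lists slot by slot, using $\bar y_k$ and the corrections. It accepts the candidate if $\hat\eta_k$ has the specified level in every slot.

Let $\mathcal L$ be a set of lists of Receiver $k$ containing $W_k$. It stands for the lists on which a candidate is wrong. The *tests* in a slot are:

- the signal $\hat\eta_k$, with its specified level;
- the estimates $\hat\xi$ for the new entries of the receiver's lists outside $\mathcal L$, with their resolutions as levels.

Each test is an affine function of the streams that the receiver generates.

A *selection* pairs some tests, one to one, with blocks of streams generated from lists in $\mathcal L$. When $H$ is replaced by $J$, the matrix from these blocks to these tests must be block triangular, with diagonal blocks $\pm\gamma P^{\lambda/2}\mathrm I$, where $\lambda$ is the block level. A block of size $N_m$ and level $\lambda$, paired with a test of level $\lambda'$, contributes $N_m(\lambda-\lambda')$. The *exponent* of the selection is the sum of these contributions.

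**Lemma 1.** *Suppose that for every $k$ and every $\mathcal L$ there is a selection, which may depend on the power levels, whose exponent has mean at least $d_k$. Then $d\in\mathcal D$.*

The proof is in Appendix A.

### B. Three Users

The antenna numbers are arbitrary for now. Besides the messages, we keep a common list $L_0$, a list $L_{ij}$ for each pair, and a list $Z_k$ for each receiver, with
$$Z_1+Z_2+Z_3=0 .$$
The random levels satisfy
$$0\le q_k\le p_k\le\min\{a_i,a_j\},\qquad\alpha_k\le a_k\le1.\tag{4}$$

| Precoded stream | From list | Intended for | Level |
|---|---|---|---|
| $x_0$ | $L_0$ | $\{1,2,3\}$ | $1$ |
| $x_{ij}$ | $L_{ij}$ | $\{i,j\}$ | $a_k$ |
| $v_k^m$, $m=1,2,3$ | $Z_m$ | $\{k\}$ | $p_k$ |
| $u_k$ | $W_k$ | $\{k\}$ | $q_k$ |

For fixed $k$, the streams $v_k^1,v_k^2,v_k^3$ use the same matrix $A$. Their offsets $b$ are uniform subject to adding up to zero modulo 1. Before precoding, the three streams therefore add up to a vector with entries in $\{0,1,2\}$. This carry is sent with the corrections, so every receiver learns $o_k=v_k^1+v_k^2+v_k^3$. All other matrices and offsets are independent.

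Only $v_k^k$ is transmitted:
$$x=x_0+x_{12}+x_{13}+x_{23}+\sum_k(v_k^k+u_k).$$
The interference at Receiver $k$ is $H_k(x_{ij}+v_i^i+u_i+v_j^j+u_j)$, and it has level $a_k-\alpha_k$. For each $k$, the following entries are appended.

1. $L_0$ receives $H_kx_{ij}$ at resolution $(\max\{p_i,p_j\}-\alpha_k)^+$. Receivers $i$ and $j$ compute this signal exactly. Receiver $k$ uses $\hat\eta_k$.
2. For each $j\ne k$, the list $L_{kj}$ receives $H_k(x_{ij}+v_j^j+u_j-v_i^j)$ at resolution $(q_i-\alpha_k)^+$. Receiver $j$ computes it exactly. Receiver $k$ uses $\hat\eta_k+H_k(v_i^k-o_i)$, whose error is $H_ku_i$ plus rounding.
3. With $i<j$, the list $Z_i$ receives $\lfloor H_k(x_{ij}+v_i^i+u_i)\rceil$ and $Z_j$ receives $\lfloor H_k(v_j^j+u_j)\rceil$. The list $Z_k$ receives minus their sum, which Receiver $k$ estimates by $-\hat\eta_k$. These entries have resolution $0$.

Define
$$\ell_k=F_{ij}(q_k),\qquad r_k=F_k(\max\{p_i,p_j\}),\qquad g_k=F_k(a_k)-r_k .$$

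**Lemma 2 (decodability condition).** *The point $d$ is achievable if, for every ordering $(i,j,k)$,*
$$d_k\le\mathbb E[N_k-F_k(a_k)],\tag{5a}$$
$$d_k\le\mathbb E[N_k\max\{a_i,a_j\}-r_k+g_i+g_j],\tag{5b}$$
$$d_k\le\mathbb E[N_ka_i+F_i(a_i)-\ell_j],\tag{5c}$$
$$d_k\le\mathbb E[N_kp_k+r_1+r_2+r_3-\ell_i-\ell_j],\tag{5d}$$
$$d_k\le\mathbb E[N_kq_k+\ell_k].\tag{5e}$$

*Proof.* We give a selection for every $\mathcal L$. An entry is "from $m$" if it describes a signal at Receiver $m$.

(a) If $L_0\in\mathcal L$, pair $\hat\eta_k$ with block $k$ of $x_0$. This gives (5a). From now on, $L_0\notin\mathcal L$.

(b) If $L_{ki},L_{kj}\in\mathcal L$, use the three entries of $L_0$. Pair the entry from $i$ with block $i$ of $x_{kj}$, and the entry from $j$ with block $j$ of $x_{ki}$. Pair the entry from $k$ with block $k$ of the stronger of these two streams. This gives (5b).

(c) If $L_{kj}\in\mathcal L$ and $L_{ki}\notin\mathcal L$, pair the two entries of $L_{ki}$ with blocks $i$ and $k$ of $x_{kj}$. They contribute $F_i(a_i)-F_i(q_j)$ and $N_ka_i-F_k(q_j)$. This gives (5c).

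(d) If $\mathcal L=\{W_k,Z_k\}$, say $p_j\ge p_i$ and use these pairs.

| Entry | Block | Contribution |
|---|---|---|
| of $L_{ki}$ from $i$ | block $i$ of the stronger of $v_k^k,v_j^k$ | $r_i-F_i(q_j)$ |
| of $L_{kj}$ from $j$ | block $j$ of the stronger of $v_k^k,v_i^k$ | $r_j-F_j(q_i)$ |
| of $L_{kj}$ from $k$ | block $k$ of $v_k^k$ | $N_kp_k-F_k(q_i)$ |
| of $L_{ki}$ from $k$ | block $k$ of $v_j^k$ | $r_k-F_k(q_j)$ |

The third test does not involve $v_j^k$, so the matrix is triangular. This gives (5d).

(e) If $\mathcal L=\{W_k\}$, pair the three entries of $Z_k$ with the three blocks of $u_k$. This gives (5e). ∎

#### Achievability analysis for Theorem 1

All terms in (5) scale with $N$, so take $N=1$. Order the users so that $\alpha_1\ge\alpha_2\ge\alpha_3$, and let $d$ satisfy (1). Define $q_k\ge0$ by $q_k+\ell_k=d_k$. Then
$$\ell_k=\max\Big\{0,\ \frac{d_k-\alpha_i}2,\ \frac{d_k-\alpha_j}2,\ \frac{2d_k-\alpha_i-\alpha_j}3\Big\}.$$
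Hence (1) is equivalent to
$$d_i\le1,\qquad 2d_i+d_j+\ell_k\le2+\alpha_i\qquad\text{for all orderings}.\tag{6}$$

**Step 1: the means of the $a_k$.** Put $b_k=(d_k-\alpha_k)^+$ and $\bar a_k=1-b_k\in[\alpha_k,1]$. We claim that
$$d_k+\ell_j\le2\bar a_i-\alpha_i.\tag{7}$$
If $b_i>0$, this is (6). If $b_i=0$, then $q_j\le1$ gives $(q_j-\alpha_i)^+\le1-\alpha_i$. Also $(q_j-\alpha_k)^+\le1-d_k$, because $2q_j-\alpha_k\le d_j\le2+\alpha_k-2d_k$. Adding these two bounds proves (7).

**Step 2: the levels $p_k$.** Put $p_k=q_k+\mu$, where $\mu\ge0$ solves
$$\mu+r_1+r_2+r_3=\ell_1+\ell_2+\ell_3 .$$
A solution exists. The left side is continuous and unbounded in $\mu$, and at $\mu=0$ it is at most the right side. Define
$$\bar p_k=\max\{p_i,p_j\},\qquad f_k=\max\{\alpha_k,\bar p_k\}=\alpha_k+r_k,\qquad s_k=r_i+r_j-\ell_k\ge0 .$$
In this proof, $g_k$ denotes the mean value $\bar a_k-f_k$, and $g=g_1+g_2+g_3$. The equation for $\mu$, the bound (7) and the definition of $\bar a_k$ give, respectively,
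$$d_k+r_k=p_k+s_i+s_j,\tag{8}$$
$$p_k+s_i\le f_i+2g_i,\tag{9}$$
$$d_k+r_k+g_k\le1,\quad\text{with equality if }b_k>0.\tag{10}$$
For (9), note that $d_k+\ell_j=p_k+s_i+r_i$ by (8). It follows from (9) that
$$f_i=\bar p_i\ \Longrightarrow\ s_i\le2g_i.\tag{11}$$
So $g_i\ge0$, both when $f_i=\bar p_i$ and when $f_i=\alpha_i$.

Any random $a_k\in[f_k,1]$ with means $\bar a_k$ now satisfy (4), (5a), (5c), (5d) and (5e). It remains to obtain (5b), which reads
$$p_k+s_i+s_j\le\mathbb E\max\{a_i,a_j\}+g_i+g_j.\tag{12}$$
Put $\psi_k=1-\mathbb E\max\{a_i,a_j\}$. By (8) and (10), the condition $\psi_k\le g$ is sufficient for (12).

**Step 3: the joint law of the $a_k$.** Let $a_k=1$ with probability $\rho_k=g_k/(1-f_k)$, and $a_k=f_k$ otherwise. If $f_k=1$, take $\rho_k=1$. Call the first event *boost $k$*. Realize boosts $2,3,1$, in that order, as consecutive arcs on a circle of length one.

We use the following observation.

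> $(\ast)$ If boosts $i$ and $j$ are disjoint, $f_i\ge f_j$ and $f_i=\bar p_i$, then (12) holds for user $k$.

Indeed, $\mathbb E\max\{a_i,a_j\}=f_i+g_i+g_j-\rho_j(f_i-f_j)\ge f_j+g_i+g_j$. On the other side, (9) and (11) give $p_k+s_j+s_i\le f_j+2g_j+2g_i$.

*User 1.* If $\rho_2+\rho_3\ge1$, then $\psi_1=0$. Otherwise boosts 2 and 3 are disjoint, and $(\ast)$ applies unless $\max\{f_2,f_3\}\le\alpha_2$. In that case all $p_k\le\alpha_2$, so $r_1=r_2=s_3=0$. Then (9) gives $p_1+s_2\le\bar a_2+g_2$, which implies (12).

*Users 2 and 3.* Let $\{j,k\}=\{2,3\}$. Observe that
$$\max\{f_1,f_j\}=\max\{\alpha_1,p_1,p_2,p_3\}\ge f_k .$$
If the three boosts cover the circle, then $\psi_k\le\rho_k(1-f_k)=g_k$. Otherwise they are disjoint, and $(\ast)$ applies if some $p_m$ exceeds $\alpha_1$.

One case remains: $\rho_1+\rho_2+\rho_3<1$ and all $p_m\le\alpha_1$. Here $r_1=0$ and all $b_m>0$. Put $D=1-\alpha_1=b_1+g_1$ and $\Delta=b_1-g$. Then $\psi_k=b_1-\rho_jD$, so we are done if $\Delta\le0$.

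**Step 4: the case $\Delta>0$.** Put $\kappa_k=s_k-g_k$. By (8) and equality in (10),
$$\kappa_k=p_k+s_1+s_2+s_3-1 .$$
For every ordering, the same two relations and (9) give
$$b_i=1-f_i-g_i=p_j+s_i+s_k+g_j-f_i-g_i\le g+\kappa_k.\tag{13}$$
Hence $\kappa_2,\kappa_3\ge\Delta>0$. Since $s_2\le r_3$ and $s_3\le r_2$, we get $r_2,r_3>0$. Thus $f_j=\bar p_j$, and (11) gives $\kappa_j\le g_j$, for $j=2,3$.

Choose $y\in\{2,3\}$ with $p_y=\max\{p_2,p_3\}$, and let $z$ be the other index. Then $\kappa_z\le\kappa_y$, so (13) yields
$$\Delta\le g_j,\qquad b_j\le g+g_y\qquad(j=2,3).\tag{14}$$
Equality in (10) and $r_y\ge(q_1-\alpha_y)^+$ give
$$g_y-g_1=d_1-d_y-r_y\le q_1-q_y+(q_1-\alpha_z)^+-(q_y-\alpha_z)^+\le2(p_1-p_y)^+.\tag{15}$$

Set $f_0=\min\{p_1,\max\{p_y,\alpha_2\}\}$ and $\beta=p_1-f_0$. We claim that
$$\beta g\ge\Delta(g_y-g_1).\tag{16}$$
If $\beta=(p_1-p_y)^+$, this follows from (15) and $g\ge2\Delta$. Otherwise $p_y<\alpha_2$, and $r_2>0$ forces $p_1>\alpha_2$. Then $\beta=r_2\ge s_3\ge\Delta$, and (16) follows from $g\ge g_y$.

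By (14) and (16), $(g_j+\beta)(g+g_1)\ge\Delta(g+g_y)\ge\Delta b_j$. Since $g+g_1=D-\Delta$, this says
$$\rho_j'D\ge\Delta,\qquad\text{where }\ \rho_j'=\frac{g_j+\beta}{b_j+g_j+\beta},\quad j=2,3.\tag{17}$$
If $\beta=0$, then $\rho_j'=\rho_j$ and $\psi_k\le b_1-\Delta=g$, as required.

If $\beta>0$, then $f_2=f_3=p_1$, and we modify the law as follows.

- On a new event of probability $\theta=\beta/(1-f_0)$, set $p_1=a_2=a_3=1$.
- Off this event, set $p_1=f_0$. Also set $a_2=a_3=f_0$, except on boosts 2 and 3, which now have probabilities $g_j/(1-f_0)=(1-\theta)\rho_j$.
- If $q_1>f_0$, replace it by $f_0+(q_1-f_0)/\theta$ on the new event and by $f_0$ off it.

We have $f_0\ge\max\{p_2,p_3,\alpha_2,\alpha_3\}$. Therefore (4) still holds, and the means of all levels, of all $r_k$ and of all $\ell_k$ are unchanged.

Place the new event and boosts $2,3,1$ consecutively on the circle. The first three arcs are disjoint. So $\mathbb E\max\{a_2,a_3\}$ is unchanged, and (12) still holds for user 1. Also $\Pr[a_j=1]=\rho_j'$ for $j=2,3$.

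Let $\{j,k\}=\{2,3\}$. If the four arcs cover the circle, then $\psi_k\le Dg_k/(1-f_0)\le g_k$. Otherwise $\psi_k=b_1-\rho_j'D\le g$ by (17). Thus (5) holds in every case. ∎

#### Achievability analysis for Theorem 2 with $K=3$

Put $\delta_k=(d_k-\alpha N_k)^+/(1-\alpha)$, with $\delta_k=0$ if $\alpha=1$. By (2),
$$\frac{\delta_i}{N_i}+\frac{\delta_k}{N_i+N_k}+\frac{\delta_j}{N_\Sigma}\le1.\tag{18}$$
We achieve $d_k'=\alpha N_k+(1-\alpha)\delta_k\ge d_k$. All levels equal $\alpha$, except as follows.

- Each user $k$ is assigned a separate fraction $\delta_k/N_\Sigma$ of the slots. In these, $q_k=p_k=a_i=a_j=1$.
- Boost $k$ sets $a_k=1$ in a further fraction $\rho_k=1-\delta_k/N_k-(\delta_i+\delta_j)/N_\Sigma$ of the slots. This is nonnegative by (18).

Arrange the unassigned slots in a circle, and place the boosts on it as consecutive arcs. If boost $k$ is longer than the circle, put its excess in the slots assigned to user $k$.

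Then (5a) and (5e) hold with equality for $d'$. So does (5d), because $\sum r_k=\sum\ell_k$ in every slot. Condition (5c) follows from (18).

If the boosts cover the circle, then $\mathbb E[N_k\max\{a_i,a_j\}]\ge N_k-\mathbb Eg_k$, so (5b) follows from (5a). Otherwise $p_k=\min\{a_i,a_j\}$ in every slot. The right side of (5b) then equals the sum of the two right sides of (5c) for user $k$, minus that of (5d). It is therefore at least $d_k'$. ∎

### C. $K$ Users with a Common Exponent

We now prove Theorem 2 for equal $N_k$. Normalize to $N=1$ and define $\delta_k$ as above. Order the users so that $\delta_1\ge\dots\ge\delta_K$. By (2), $\sum_k\delta_k/k\le1$.

Keep a list $L_S$ for each nonempty $S\subseteq[K]$, owned by the users in $S$, with $L_{\{k\}}=W_k$. Each slot has a type $S$, chosen with probability $t_S$. In such a slot we send:

- a stream $u_k$ from $W_k$, intended for $k$, at level $\alpha$, for every $k$;
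- a stream $x_T$ from $L_T$, intended for $T$, at level $1$, for every $T\supseteq S$.

The interference has level $0$ at receivers in $S$, and level $1-\alpha$ at the others. For each $j\notin S$, append $H_j\sum_{T\supseteq S,\,j\notin T}x_T$ to $L_{S\cup j}$ at resolution $0$. The users in $S$ compute this signal exactly, and user $j$ uses $\hat\eta_j$.

Fix $k$ and $\mathcal L$. Let $\mathcal F$ be the family of sets $S\ni k$ such that $L_T\in\mathcal L$ for some $T\supseteq S$. Let $m_S$ count the $j\notin S$ with $S\cup j\notin\mathcal F$. The selections are as follows.

- If $k\notin S$ and $S\cup k\in\mathcal F$, take $T\supseteq S\cup k$ with $L_T\in\mathcal L$. Pair $\hat\eta_k$ with block $k$ of $x_T$. The exponent is $\alpha$.
- If $S\cup k\notin\mathcal F$, use block $k$ of $u_k$. Pair it with $\hat\eta_k$ if $k\in S$, and with the entry of $L_{S\cup k}$ otherwise. The exponent is $\alpha$.
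- If $S\in\mathcal F$, take $T\supseteq S$ with $L_T\in\mathcal L$. Pair $\hat\eta_k$ with block $k$ of $x_T$. Each $j$ counted by $m_S$ lies outside $T$; pair the entry of $L_{S\cup j}$ with block $j$ of $x_T$. The exponent is $1+(1-\alpha)m_S$.

The mean exponent is thus
$$\alpha+(1-\alpha)\sum_{S\in\mathcal F}t_S(1+m_S).\tag{19}$$

Put $w_s=(s-1)!\,(K-s)!/K!$. If $\mathcal F$ contains $\{k\}$ and is closed under deleting elements other than $k$, then
$$\sum_{S\in\mathcal F}w_{|S|}(1+m_S)=1.\tag{20}$$
To see this, read $[K]$ in uniformly random order, adding each element to a set that starts as $\{k\}$. Stop on reading $k$, or on reading an element that would take the set out of $\mathcal F$. The term for $S$ is the probability of stopping with the set $S$.

Applied to $\{S:\min S=k\}$, identity (20) gives $\sum_{\min S=k}w_{|S|}=1/k$. We can therefore choose $t_S\ge w_{|S|}\max_{k\in S}\delta_k$ with $\sum_St_S=1$. By (20), the quantity (19) is at least $\alpha+(1-\alpha)\delta_k\ge d_k$. Lemma 1 finishes the proof. ∎

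## VI. Converse

We need one entropy inequality, proved in Appendix B.

**Lemma 3.** *Let $X\in\mathbb C^M$ have finite second moment, and let $T$ be any random variable. Let the row vectors $\hat h$ and $c$ be functions of $T$, with $\mathbb E\|c\|^2\le M$. Let $e\sim\mathcal{CN}(0,\mathrm I_M)$ be a row vector, $z\sim\mathcal{CN}(0,1)$, and $\zeta$ a centered circular Gaussian of variance in $(0,1]$. Suppose $e,z,\zeta$ are independent of each other and of $(X,T)$. For $\sigma,\varepsilon\in(0,1]$,*
$$h(\sigma cX+\zeta\mid T)\le(1+\varepsilon)\,h\big((\hat h+\sigma e)X+z\mid T,e\big)+C_\varepsilon,$$
*where $C_\varepsilon$ depends only on $\varepsilon$ and $M$.*

### A. Proof of Theorem 3(a)

Fix $d\in\mathcal D$ and codes achieving it. Condition all $n$-letter quantities on $\Omega^n$. Limits are taken as $n\to\infty$ and then $P\to\infty$, along subsequences on which they exist. Define
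$$\phi_B=\lim\frac{h(Y_B^n\mid W_B)}{n\log P},\qquad c_{B,k}=\lim\frac{h(Y_k^n\mid Y_B^n,W_B)}{N_k\,n\log P}\in[0,1].$$
Fano's inequality gives $nR_k-o(n)\le I(W_k;Y_{B\cup k}^n\mid W_B)$, and hence
$$d_k+\phi_{B\cup k}\le\phi_B+N_kc_{B,k}.\tag{21}$$

Let $B\neq\emptyset$, and order the antennas of the receivers in $B$. For an antenna $\nu$ of Receiver $j$, let $e$ be its row of $E(t)$. Let $T_\nu(t)$ consist of $W_B$, $Y_B^{t-1}$, $\Omega^{t-1}$, $\hat H(t)$, the other rows of $E(t)$, and the time-$t$ outputs of the earlier antennas. Then $e$ is independent of $(x(t),T_\nu(t))$. Put
$$h_\nu(t)=h(y_\nu(t)\mid T_\nu(t),e)\in[0,\log P+O(1)].$$
Given $\Omega^t$, the future states are independent of the messages and of the outputs up to time $t$. So the chain rule gives $\sum_{t,\nu}h_\nu(t)=h(Y_B^n\mid W_B)$.

Let $y$ be the time-$t$ output of an antenna of Receiver $k\notin B$. Apply Lemma 3 to $\sigma y$, with $\sigma=P^{-\alpha_j/2}$:
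$$h(y\mid T_\nu(t))\le\alpha_j\log P+(1+\varepsilon)h_\nu(t)+C_\varepsilon .$$
Sum over $t$ and over the antennas of Receiver $k$, take limits, and let $\varepsilon\to0$. Since conditioning reduces entropy,
$$\lim\frac{\sum_th_\nu(t)}{n\log P}\ge(c_{B,k}-\alpha_j)^+.$$
Summing over $\nu$ gives $\phi_B\ge F_B(c_{B,k})$.

Let $a_B$ be the largest number with $F_B(a_B)=\phi_B$, and put $a_\emptyset=1$. Then $c_{B,k}\le a_B$, and (21) implies (3). ∎

### B. Converses of Theorems 1 and 2

For Theorem 1, normalize to $N=1$. Along the ordering $(i,j,k)$, condition (3) gives
$$d_i+F_i(a_i)\le1,\qquad d_j+F_{ij}(a_{ij})\le2F_i(a_i)+\alpha_i,\qquad d_k\le F_{ij}(a_{ij})+a_{ij}.$$
The last inequality implies $a_{ij}\ge q_k$, so $F_{ij}(a_{ij})\ge\ell_k$. Combining the first two then gives (6), which is equivalent to (1).

For Theorem 2, put $a_B'=(a_B-\alpha)^+$. Condition (3) implies
$$\frac{d_k-\alpha N_k}{\sum_{j\in B\cup k}N_j}\le a_B'-a_{B\cup k}'.$$
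Sum this over the users with $d_k>\alpha N_k$, added to $B$ one at a time in the order $\pi$. The total is at most $1-\alpha$. Including the remaining users only enlarges the denominators, which gives (2). ∎

### C. Proof of Theorem 3(b)

We first derive an additional bound. Let $V(t)=P^{-\alpha/2}H_3(t)x(t)+z'(t)$, where $z'$ is fresh standard noise. The difference $y_3-P^{\alpha/2}V$ is noise of variance $1+P^\alpha$ per antenna, so
$$h(Y_3^n)\le h(V^n)+nN_3(\alpha\log P+O(1)).$$
Put $S_k=(W_k,Y_k^n)$. We have $I(V^n;S_1)\le I(V^n;S_1\mid S_2)+I(S_1;S_2)$ and $h(V^n\mid S_1,S_2)\ge0$. Therefore
$$h(V^n)\le h(V^n\mid S_1)+h(V^n\mid S_2)+I(S_1;S_2).$$
The messages are independent, so
$$I(S_1;S_2)=h(Y_1^n|W_1)+h(Y_2^n|W_2)-h(Y_1^n,Y_2^n|W_1,W_2),$$
and the subtracted term is nonnegative.

For $k=1,2$, apply Lemma 3 to each coordinate of $V(t)$, with $T_\nu(t)$ defined for $B=\{k\}$. Averaging over $\nu$ shows that the normalized limit of $h(V^n\mid S_k)$ is at most $N_3\phi_k/N_k$. With Fano's inequality for user 3, we obtain
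$$d_3+\phi_3\le\alpha N_3+\Big(1+\frac{N_3}{N_1}\Big)\phi_1+\Big(1+\frac{N_3}{N_2}\Big)\phi_2.\tag{22}$$

Next we exhibit a point of $\mathcal O$ that violates this bound. Put
$$\lambda=\frac{(1-\alpha)(N_1+N_2)}{N_1^2+N_1N_2+N_2^2},\qquad d_k=N_k(\alpha+\lambda N_k),\qquad a_k=1-\lambda N_k\qquad(k=1,2),$$
$$a_{12}=\alpha,\qquad a_{13}=\frac{d_2}{N_2+N_3},\qquad a_{23}=\frac{d_1}{N_1+N_3},\qquad a_{123}=0,$$
$$a_3=\max_{k=1,2}\frac{d_k+N_3a_{k3}}{N_k+N_3},\qquad d_3=N_3(1-a_3).$$
For $\alpha$ near $1$, we have $a_{13},a_{23}<\alpha$. All the conditions (3) then hold by construction, except those for user 3 with $B\ne\emptyset$. These follow from
$$d_3\le N_3\alpha,\qquad d_3+N_3a_{k3}\le N_3a_k\quad(k=1,2).$$
In the limit $\alpha\to1$ they hold strictly, because $a_3>a_{k3}>0$ there. So $d\in\mathcal O$ for $\alpha$ close enough to $1$.

Suppose that $d\in\mathcal D$. The numbers constructed in Section VI-A satisfy (3). For $B=\{1,3\}$, $\{2,3\}$ and $\{3\}$, this forces them to be at least the values $a_B$ above. Hence $\phi_3\ge N_3a_3$, that is, $d_3+\phi_3\ge N_3$.

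On the other hand, (21) gives $\phi_k\le N_k(1-\alpha-\lambda N_k)$ for $k=1,2$. Substituting into (22),
$$d_3+\phi_3\le N_3-\lambda N_1N_2\Big(\frac{N_3}{N_1+N_2}-1\Big)<N_3 .$$
This is a contradiction. ∎

For example, with antennas $(1,1,3)$ and $\alpha=3/4$, the point $(\frac{11}{12},\frac{11}{12},\frac{115}{64})$ lies in $\mathcal O\setminus\mathcal D$.

## VII. Conclusion

For $M\ge N_\Sigma$, the two-user BC theorem of [1] extends to three users whenever the antenna numbers or the exponents are equal, and to any number of users when both are equal. The genie-aided region is not the answer in general.

We have not determined the three-user region when both kinds of asymmetry are present. In particular, we do not know whether $\mathcal D=\mathcal O$ whenever each $N_k$ is at most the sum of the other two. Unequal exponents with $K\ge4$, fewer transmit antennas, and the interference channel are also not settled here.

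## Appendix

### A. Proof of Lemma 1

*Side information.* Each correction or carry takes $O(\log\tau)$ bits, and $\mathbb E\log\tau=O(1)$. With probability tending to one, they take $O(n)$ bits in total. Also with probability tending to one, $\bar y_k^n$ is among the $2^{O(n)}$ integer sequences within distance $C\sqrt n$ of $y_k^n$. A random hash of $O(n)$ bits then identifies it.

All these bits are sent after slot $n$ by point-to-point codes. This takes $O(n/\log P)$ slots and does not affect the DoF. Given this information, the true message reproduces the true lists and is accepted.

*One slot.* Condition on the channel states, the matrices $J$, the levels and the true messages. Fix a wrong candidate for $W_k$. Let $\mathcal L(t)$ be the set of lists on which it differs from the truth before slot $t$. This set can only grow.

For a nonzero integer vector $L'-L$, the vector $A(L'-L)\bmod1$ is uniform. Because of the offsets $b$, the true streams, including all the $v_l^m$, are independent of the matrices $A$. Therefore, given the past and the true streams, the candidate's streams from lists in $\mathcal L(t)$ are independent and uniform. The current $\bar y_k$, corrections and carries are fixed under this conditioning.

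Suppose that $\mathcal L(t+1)=\mathcal L(t)=\mathcal L$ and that the candidate passes the check in slot $t$. Then each test of level $\lambda'$ is within $C\tau P^{\lambda'/2}$ of its true value. Condition also on all blocks outside the selection. Let $Q(H)$ be the square matrix from the selected blocks to the selected tests, and let $m$ be its dimension. Comparing volumes bounds the probability of this event by
$$2^{-\Theta_{\mathcal L}(t)}:=\frac{(C\tau)^{2m}\prod P^{\lambda'}}{|\det Q(H)|^2},$$
where the product runs over the $m$ scalar tests. By the definition of a selection, $|\det Q(J)|^2=\gamma^{2m}\prod P^{\lambda}$.

For fixed $J$, $\det Q(H)$ is a polynomial of bounded degree in the entries of $E$. We have $H=J$ at a point $E_0$ with $\|E_0\|\le\|J\|$.

We use Mahler's inequality [20]. For a polynomial $f$, the mean of $\log|f|$ over the unit torus is at least the logarithm of its largest coefficient modulus, minus a constant depending only on the degree and the number of variables. Writing the entries of $E$ in polar form, this gives
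$$\mathbb E\big[\log|\det Q(H)|\ \big|\ J\big]\ge\log|\det Q(J)|-O(\log(2+\|J\|)).$$
Since $\mathbb E|\log\gamma|=O(1)$, the hypothesis of the lemma yields
$$\mathbb E\,\Theta_{\mathcal L}(t)\ge d_k\log P-O(1).$$

*All slots.* The sequence $\mathcal L(t)$ changes a bounded number of times, so it has only $n^{O(1)}$ possible values. For each of them, multiply the conditional bounds over the slots without a change. By the ergodic theorem, the sum of $\Theta_{\mathcal L}(t)$ over an interval of $[n]$ is within $o(n)$ of its mean, uniformly over all intervals.

Hence, outside a set of states and levels of vanishing probability, a wrong candidate is accepted with probability at most $2^{-n(d_k\log P-O(1))+o(n)}$. A union bound over the candidates finishes the proof. ∎

### B. Proof of Lemma 3

Let $X'$ be a copy of $X$ that is conditionally independent of everything else given $T$. Let $\mathbb E'$ denote expectation over $X'$ alone. Define
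$$\Psi=-\mathbb E\log\mathbb E'\,\frac1{1+\sigma^2\|X-X'\|^2}.$$

Let $\varphi(u)=e^{-|u|^2}/\pi$. For a fixed vector $v$, the mean of $\varphi(z+(\hat h+\sigma e)v)$ over $(e,z)$ is the value of a Gaussian density with variance $2+\sigma^2\|v\|^2$. It is therefore at most $1/(1+\sigma^2\|v\|^2)$. Jensen's inequality over $(e,z)$ gives
$$h\big((\hat h+\sigma e)X+z\mid T,e\big)=-\mathbb E\log\mathbb E'\varphi\big(z+(\hat h+\sigma e)(X-X')\big)\ge\Psi.$$

For the other entropy, use the probability density $\chi(u)=\frac\varepsilon\pi(1+|u|^2)^{-1-\varepsilon}$ on $\mathbb C$. Given $T$, the function $y\mapsto\mathbb E'\chi(y-\sigma cX')$ is also a density. Hence
$$h(\sigma cX+\zeta\mid T)\le-\mathbb E\log\mathbb E'\chi\big(\zeta+\sigma c(X-X')\big).$$
By Cauchy–Schwarz,
$$1+|\zeta+\sigma cv|^2\le(1+|\zeta|^2+\|c\|^2)(1+\sigma^2\|v\|^2).$$
Using also the convexity of $x\mapsto x^{1+\varepsilon}$, we obtain
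$$h(\sigma cX+\zeta\mid T)\le(1+\varepsilon)\Psi+\log\frac\pi\varepsilon+(1+\varepsilon)\log(2+M).$$
The two bounds together prove the lemma. ∎
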